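\documentclass[preprint,3p,times]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\SB}{\omega\mathsf{SB}}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Stable finite separation and the Amadio--Curien problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the countably based stable bifinite domains form the largest Cartesian closed full subcategory of the category of \(\omega\)-algebraic meet-cpos and stable maps. This answers a question of Amadio and Curien and gives the stable counterpart of Smyth's theorem. The proof shows that the compact approximants of the identity are finitely separated. The five-element diamond lattice serves as a test object: its presence in the category forces finite separation, while a failure of finite separation produces it inside a function space.
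\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:introduction}

Closure under function spaces forces a class of domains to have strong finite approximations. Smyth proved that the countably based bifinite domains form the largest Cartesian closed category of pointed \(\omega\)-algebraic domains and Scott-continuous maps \cite{Smyth}. Jung obtained the continuous analogue, in which the identity is approximated by finitely separated maps \cite{Jung}.

The same classification problem arises for Berry's stable maps \cite{Berry}. Among bounded complete \(\omega\)-algebraic domains, the largest Cartesian closed category consists of the dI-domains \cite{Zhang}. Without bounded completeness, the natural ambient category is that of \(\omega\)-algebraic meet-cpos. It contains the Cartesian closed category \(\SB\) of countably based stable bifinite domains, due to Amadio and Droste \cite{Amadio,Droste}. Amadio asked in 1991 whether \(\SB\) is the largest such category. The question reappears in \cite[Chapter~12]{AmadioCurien} and is known as the Amadio--Curien problem.

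Amadio showed that the objects of any such category satisfy property M, and Zhang and Jiang showed that they satisfy property I \cite{Amadio,ZhangJiang}. It remained to decide whether a finite set of compact elements stays finite when it is repeatedly closed under lower elements and minimal upper bounds. Jiang and Zhang proved this for weakly distributive domains and left the general case open \cite{JiangZhang}. We know of no later solution.

Finite separation also appears in the recent treatment of quantitative FS-domains by Chen and Yang \cite{ChenYang}. They regard an approximate identity as an ideal of endomaps and test its members for finite separation, with graded values in place of Boolean ones. They also extract the consequences of Cartesian closedness from small finite test objects. We work in the stable order. Here the candidate ideal is given in advance, since it is generated by the compact maps below the identity. Our tests take their values in the diamond lattice \(M_3\) instead of the unit interval.

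We prove that the answer to the problem is affirmative. If \(M_3\) occurs as a sublattice in some object, then \(M_3\)-valued tests force finite separation in every object. A Cartesian closed category need not contain \(M_3\), so the main work is to construct it from a hypothetical failure of finite separation. Both steps use approximants of the identity that are localized above a compact element.

Section~\ref{sec:preliminaries} fixes the setting. Section~\ref{sec:separation} introduces the localized approximants and proves the test theorem. Section~\ref{sec:networks} builds finite lattices inside function spaces. Section~\ref{sec:classification} constructs \(M_3\) and completes the classification.

\section{Preliminaries}\label{sec:preliminaries}

This section collects the facts on stable maps that we need. Background is in \cite[Chapter~12]{AmadioCurien}.

\subsection{Meet-cpos and stable maps}

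Two elements of a poset are \emph{compatible} if they have an upper bound. A \emph{meet-cpo} is a pointed dcpo in which compatible pairs have meets, and these meets distribute over directed suprema. A map is \emph{stable}, or conditionally multiplicative, if it is Scott continuous and preserves compatible meets. The stable maps from \(D\) to \(E\) form a meet-cpo \([D\to E]\) under the \emph{stable order}: \(f\leq_s g\) if \(f\leq g\) pointwise and
\[
 f(x)=f(y)\wedge g(x)\qquad\text{whenever }x\leq y.
\]
Directed suprema and compatible meets in \([D\to E]\) are pointwise, and these function spaces make the category of meet-cpos Cartesian closed. It follows from the definition that
\begin{equation}\label{eq:pointwise}
 f,f'\leq_s g\ \text{ and }\ f\leq f'\text{ pointwise}
 \quad\Longrightarrow\quad f\leq_s f'.
\end{equation}

A meet-cpo is \emph{stable bifinite} if its identity is the \(\leq_s\)-directed supremum of idempotent stable maps with finite image. The \(\omega\)-algebraic stable bifinite domains form the Cartesian closed category \(\SB\) \cite{Amadio,Droste}.

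Write \(K(D)\) for the set of compact elements, and abbreviate minimal upper bound to \emph{mub}. In an algebraic dcpo, an element with finitely many predecessors is compact. An algebraic meet-cpo has \emph{property I} if \(\dn e\) is finite for every compact \(e\). Each such \(\dn e\) is then a finite lattice of compact elements, and joins in it are mubs. In particular, every upper bound of two compact elements lies above one of their mubs. In the presence of property I, \emph{property M} says that two compact elements have only finitely many mubs.

\begin{theorem}[\cite{Amadio,ZhangJiang}]\label{thm:MI}
Let \(D\) be an \(\omega\)-algebraic meet-cpo. If every iterated stable function space built from \(D\) is \(\omega\)-algebraic, then \(D\) has properties M and I.
\end{theorem}

\subsection{Cartesian closed categories and retracts}

Call a class of \(\omega\)-algebraic meet-cpos \emph{admissible} if it has a member with more than one point and is closed under finite products, function spaces and stable retracts. All its members have properties M and I by Theorem~\ref{thm:MI}.

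The next two lemmas are standard in substance. The arguments in the first go back to Smyth \cite{Smyth} and Berardi \cite{Berardi}.

\begin{lemma}\label{lem:admissible}
Let \(\mathcal C\) be a Cartesian closed full subcategory of the \(\omega\)-algebraic meet-cpos and stable maps. If some object has more than one point, then the objects of \(\mathcal C\) lie in an admissible class.
\end{lemma}

\begin{proof}
Constant maps are stable, so the terminal object is a singleton. Choose an object \(A\) and a compact \(k\neq\bot\) in it. In any object \(Y\), we have \(y\leq y'\) exactly when some stable map \(A\to Y\) sends \(\bot\) to \(y\) and \(k\) to \(y'\). Hence products in \(\mathcal C\) carry the componentwise order. The points of an exponential \(Z^Y\) are the stable maps, and \(f\leq g\) holds there exactly when some stable \(F\colon A\times Y\to Z\) has \(F(\bot,-)=f\) and \(F(k,-)=g\). This means \(f\leq_s g\). So exponentials are the function spaces, and all objects have property I.

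The stable retracts of objects of \(\mathcal C\) are closed under products, function spaces and retracts. It remains to show that they are \(\omega\)-algebraic. Let \(s\colon R\to B\) and \(r\colon B\to R\) be stable, with \(rs=\id\) and \(B\in\mathcal C\). Fix \(x\in R\) and a compact \(k\leq s(x)\). The compact elements \(l\leq s(x)\) with \(k\leq sr(l)\) form a nonempty set closed under meets. By property I it has a least member \(l_k\).

Since \(k\leq sr(sr(l_k))\), this set has a member below \(sr(l_k)\), so \(l_k\leq sr(l_k)\). It follows that \(r(l_k)\) is compact: if \(r(l_k)\leq\sup\Delta\) with \(\Delta\) directed, then \(l_k\leq s(d)\) for some \(d\in\Delta\), and \(r(l_k)\leq d\). Finally, \(l_k\) increases with \(k\), and \(r(k)\leq r(l_k)\leq x\). Thus \(x\) is a directed supremum of compact elements from the countable set \(r[K(B)]\).
\end{proof}

A finite \emph{coherence space} is the set of cliques of a finite graph, ordered by inclusion. Let \(\mathbb O\) denote the two-element chain.

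\begin{lemma}\label{lem:coherence}
An admissible class contains every finite coherence space.
\end{lemma}

\begin{proof}
The chain \(\mathbb O\) is a retract of any member with a compact \(k\neq\bot\), through the characteristic map of \(\up k\). The space \([\mathbb O\to\mathbb O]\) is the flat domain \(\mathbb T=\{\bot,\mathsf t,\mathsf f\}\).

Given a finite graph, take one \(\mathbb T\)-coordinate for each vertex and one for each ordered pair of distinct nonadjacent vertices. Encode a clique \(\sigma\) by \(s(\sigma)\in\mathbb T^n\) as follows. Coordinate \(a\) is \(\mathsf t\) if \(a\in\sigma\). Coordinate \((a,a')\) is \(\mathsf t\) if \(a\in\sigma\), and \(\mathsf f\) if \(a'\in\sigma\). All other values are \(\bot\). Then \(s\) is stable, and \(y\mapsto\{a:s(\{a\})\leq y\}\) is a stable left inverse.
\end{proof}

\emph{Until Theorem~\ref{thm:main}, all domains belong to one fixed admissible class.}

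\section{Stable finite separation}\label{sec:separation}

This section reduces the problem to finite separation of the compact approximants of the identity. It then proves finite separation when the class contains a suitable test lattice.

\subsection{From closed sets to an approximate identity}

An endomap \(f\) is \emph{finitely separated from the identity} if there is a finite set \(F\) such that, for every \(x\), some \(m\in F\) satisfies \(f(x)\leq m\leq x\) \cite{Jung}. In the Scott setting, such maps approximate the identity on more domains than maps with finite image do; see \cite{Abbadini} and the references there.

The stable order removes this distinction. If \(f\leq_s\id\), then \(f(f(x))=f(x)\wedge f(x)=f(x)\), and every fixed point of \(f\) belongs to every separating set. Thus \emph{a meet-cpo is stable bifinite exactly when its identity is a \(\leq_s\)-directed supremum of finitely separated stable maps.}

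\begin{definition}\label{def:closed}
Let \(c\in K(E)\). A set \(P\subseteq K(E)\cap\up c\) is \emph{\(c\)-closed} if it contains \(c\), is a lower set in \(\up c\), and contains every mub of any two of its members. For \(X\subseteq K(E)\cap\up c\), let \(\gen Xc\) be the least \(c\)-closed set containing \(X\). It is \emph{finitely generated} if \(X\) can be chosen finite.
\end{definition}

For a \(c\)-closed set \(P\), define the \emph{localized approximant}
\[
 \pi_P(x)=
 \begin{cases}
 \sup(P\cap\dn x),&x\geq c,\\
 \bot,&\text{otherwise}.
 \end{cases}
\]
The case \(c=\bot\) gives the stable projections used in \cite{Amadio,ZhangJiang}. Allowing other values of \(c\) discards every mub that is incompatible with \(c\).

\begin{lemma}\label{lem:finite-many}
The assignment \(P\mapsto\pi_P\) is an injective monotone map from the \(c\)-closed sets to \([E\to E]\). If \(P\) is finitely generated, then \(\pi_P\) is compact. In that case \(P\) has only finitely many \(c\)-closed subsets, and each of them is finitely generated.
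\end{lemma}

\begin{proof}
For \(x\geq c\), the set \(P\cap\dn x\) is directed. A compact \(k\geq c\) lies below \(\pi_P(x)\) exactly when \(k\in P\) and \(k\leq x\). This description shows that \(\pi_P\) is stable and determines \(P\). It also gives \(\pi_P(x)=\pi_P(y)\wedge\pi_Q(x)\) for \(P\subseteq Q\) and \(c\leq x\leq y\). If \(x\not\geq c\), both sides are \(\bot\). Hence \(\pi_P\leq_s\pi_Q\).

Let \(P=\gen Xc\) with \(X\) finite. Since \([E\to E]\) is algebraic, some compact \(g\leq_s\pi_P\) fixes every element of \(X\cup\{c\}\). The elements of \(P\) fixed by \(g\) form a \(c\)-closed set. Indeed, \(g(k')=g(k)\wedge k'\) for \(k'\leq k\) in \(P\). Also, if \(z\) is a mub of two fixed elements, then \(g(z)\) is an upper bound of them below \(z\). So \(g\) fixes all of \(P\), and \(g=\pi_P\).

Property I of \([E\to E]\) now leaves only finitely many \(c\)-closed subsets of \(P\). Each is a directed union of finitely generated ones, and therefore equals one of them.
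\end{proof}

\begin{proposition}\label{prop:reduction}
If \(\gen X\bot\) is finite for every finite \(X\subseteq K(D)\), then \(D\) is stable bifinite.
\end{proposition}

\begin{proof}
The maps \(\pi_{\gen X\bot}\) form a \(\leq_s\)-directed family with supremum \(\id\). Each is separated from the identity by the finite set \(\gen X\bot\).
\end{proof}

\subsection{A finite test for finite separation}

We say that \(E\) \emph{contains \(M_3\)} if it has distinct compact elements \(a_0,a_1,a_2,a_3,e\) such that, in the lattice \(\dn e\),
\[
 a_i\wedge a_j=a_0,\qquad a_i\vee a_j=e\qquad(1\leq i<j\leq3).
\]
The elements \(a_i,a_j\) may have other mubs in \(E\).

\begin{theorem}\label{thm:test}
If some \(E\) in the class contains \(M_3\), then \(\gen X\bot\) is finite for every \(D\) in the class and every finite \(X\subseteq K(D)\).
\end{theorem}

\begin{proof}
Put \(H=[D\to E]\), and let \(c\in H\) be the constant map with value \(a_0\). For \(x\in K(D)\) and \(a_0\leq a\leq e\), define the stable map
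\[
 s^x_a(y)=\begin{cases}a,&y\geq x,\\ a_0,&\text{otherwise}.\end{cases}
\]
Then \(c\leq_s s^x_a\). Any \(g\leq_s s^x_a\) has value \(g(x)\) on \(\up x\) and value \(g(x)\wedge a_0\) elsewhere. Hence \(s^x_a\) has finitely many predecessors and is compact, and so is \(c\).

Write \(s^x_i\) for \(s^x_{a_i}\). Let \(B\) be the \(c\)-closed set generated by the maps \(s^x_i\) with \(x\in X\cup\{\bot\}\) and \(i=1,2,3\). Put
\[
 Q=\{x\in K(D):s^x_1,s^x_2,s^x_3\in B\}.
\]
We show that \(Q\) is \(\bot\)-closed. Let \(\{i,j,k\}=\{1,2,3\}\). We use the following rule.

\medskip
\noindent\((*)\) Suppose \(x,y\in Q\), and suppose \(x,y,z\) have a common upper bound \(w\). If a stable \(g\) with values in \(\dn e\) satisfies \(s^x_i,s^y_j,s^z_k\leq_s g\), then \(s^z_k\in B\).
\medskip

To prove it, take a mub \(f\leq_s g\) of \(s^x_i\) and \(s^y_j\). Then \(f\in B\) and \(a_i,a_j\leq f(w)\leq e\), so \(f(w)=e\). Thus \(f(z)=f(w)\wedge g(z)=g(z)\geq a_k\). Hence \(s^z_k\leq f\) pointwise, and \eqref{eq:pointwise} gives \(s^z_k\leq_s f\). This proves \((*)\).

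Note that the pointwise meet \(g\wedge a\) satisfies \(g\wedge a\leq_s g\) whenever \(a\leq e\) and \(g\) has values in \(\dn e\).

Let \(z\leq x\in Q\). Define \(g\) to be \(e\) on \(\up x\), \(a_k\) on \(\up z\setminus\up x\), and \(a_0\) elsewhere. This map is stable, and its meets with \(a_i,a_j,a_k\) are \(s^x_i,s^x_j,s^z_k\). By \((*)\), applied for each \(k\), we get \(z\in Q\).

Next let \(z\) be a mub of \(x,y\in Q\). Define \(g\) to be \(e\) on \(\up x\cap\up y\), \(a_i\) on \(\up x\setminus\up y\), \(a_j\) on \(\up y\setminus\up x\), and \(a_0\) elsewhere. Again \(g\) is stable, with \(g\wedge a_i=s^x_i\) and \(g\wedge a_j=s^y_j\). An upper bound \(u\) of \(x,y\) that is compatible with \(z\) lies above \(z\), because \(u\wedge z\) is an upper bound of \(x,y\). Therefore \(s^z_k\leq_s g\wedge a_k\leq_s g\), and \((*)\) gives \(z\in Q\).

Thus \(\gen X\bot\subseteq Q\). Choose an upper cover \(a\) of \(a_0\) with \(a\leq a_1\). For each \(x\in Q\), the two-element chain \(\{c,s^x_a\}\) is a \(c\)-closed subset of \(B\), and different \(x\) give different chains. By Lemma~\ref{lem:finite-many}, \(Q\) is finite.
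\end{proof}

\section{Finite lattices in function spaces}\label{sec:networks}

To apply Theorem~\ref{thm:test}, we need a way to produce \(M_3\). We glue copies of principal ideals of a domain \(D\) and realize the result in a function space with a finite source.

\subsection{Networks and their states}

\begin{definition}
A \emph{network} over \(D\) is a finite connected graph \(N\) with a label \(N_v\in K(D)\) at each vertex, such that adjacent labels are comparable. A \emph{state} is a family of elements \(x_v\leq N_v\) satisfying
\[
 x_v=x_w\wedge N_v\qquad\text{whenever \(v,w\) are adjacent and }N_v\leq N_w.
\]
\end{definition}

States are closed under pointwise meets, and the labelling \(N\) is the greatest state. They therefore form a finite lattice \(\St(N)\). Joins in this lattice need not be pointwise.

A path \emph{carries} \(t\) if \(t\) lies below all its labels. Taking successive meets gives a greatest carried element. If a path from \(v\) to \(w\) carries \(t\), then \(t\leq x_v\) is equivalent to \(t\leq x_w\) for every state \(x\).

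Suppose \(N\) is a tree and \(t\leq N_v\). Assign to each vertex \(w\) the greatest element below \(t\) that is carried by the path from \(v\) to \(w\). This is the least state with value at least \(t\) at \(v\). We call it the \emph{spread} of \(t\) from \(v\).

A network is \emph{tame} if, for all \(v,w\), there is a greatest element \(N(v,w)\) among those carried by some path from \(v\) to \(w\). The coherence space in the next proof uses the pigeonhole device of Hodkinson and Otto \cite{HodkinsonOtto}.

\begin{proposition}\label{prop:embedding}
Let \(N\) be a tame network with \(n\geq2\) vertices. There are a finite coherence space \(S\) and a compact \(h\in[S\to D]\) such that \(\St(N)\) is isomorphic to a sublattice of \(\dn h\).
\end{proposition}

\begin{proof}
Let \(V\) be the vertex set. Let \(S\) consist of the subsets of \(V\times\{1,\dots,n-1\}\) on which both projections are injective. This is a coherence space. For \(\sigma\in S\), let \(U(\sigma)\) be the set of vertices that do not occur in \(\sigma\). It is nonempty. For each \(v\in U(\sigma)\), some \(\tau\supseteq\sigma\) has \(U(\tau)=\{v\}\).

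For a state \(x\), choose \(v\in U(\sigma)\) and put
\[
 \widehat x(\sigma)=x_v\wedge\bigwedge_{w\in U(\sigma)}N(v,w).
\]
An element lies below this value exactly when it lies below \(x_v\) and is carried from \(v\) to each member of \(U(\sigma)\). Hence the value does not depend on \(v\).

The map \(\widehat x\) is monotone. If \(\sigma,\sigma'\) are compatible, then \(U(\sigma\cap\sigma')=U(\sigma)\cup U(\sigma')\), and \(U(\sigma)\cap U(\sigma')\) is nonempty. Choosing \(v\) in this intersection shows that \(\widehat x\) is stable.

Put \(h=\widehat N\). It has finitely many predecessors, so it is compact. We have
\[
 \widehat x(\sigma)=x_v\wedge h(\sigma)\quad\text{if }v\in U(\sigma),
 \qquad
 \widehat x(\tau)=x_v\quad\text{if }U(\tau)=\{v\}.
\]
Thus \(\widehat x\leq_s h\), and \(x\mapsto\widehat x\) is injective and preserves meets.

For joins, let \(g\leq_s h\) and define
\[
 z_v=\bigwedge\{g(\tau):U(\tau)=\{v\}\}.
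\]
Let \(v,w\) be adjacent with \(N_v\leq N_w\). Given \(\tau\) with \(U(\tau)=\{v\}\), replace its pair \((w,i)\) by \((v,i)\). This is a bijection onto the cliques \(\tau'\) with \(U(\tau')=\{w\}\). Since \(h(\tau\cap\tau')=N_v\),
\[
 g(\tau)=g(\tau)\wedge N_v=g(\tau\cap\tau')=g(\tau')\wedge N_v.
\]
So \(z\) is a state. For \(\sigma\subseteq\tau\) with \(U(\tau)=\{v\}\), we have \(\widehat z(\sigma)\leq g(\tau)\wedge h(\sigma)=g(\sigma)\). Hence \(\widehat z\leq_s g\) by \eqref{eq:pointwise}.

If \(\widehat x,\widehat y\leq_s g\), then \(x,y\leq z\), and therefore \(\widehat{x\vee y}\leq_s\widehat z\leq_s g\). Thus joins are preserved.
\end{proof}

\subsection{Wires and conjunctions}

A \emph{prime interval} is a pair \(\mathbf p=(u,v)\) of compact elements in which \(v\) covers \(u\). A \emph{terminal of type \(\mathbf p\)} is a designated vertex with label \(v\). In a given state it is \emph{off} if its value is \(u\), and \emph{on} if its value is \(v\). For a state \(b\) and a terminal \(i\), let \(b[i]\) be the least state above \(b\) in which \(i\) is on.

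\begin{definition}
A \emph{wire} from \(\mathbf p\) to \(\mathbf q\) is a tree network with an input terminal of type \(\mathbf p\), an output terminal of type \(\mathbf q\), and a \emph{base} state \(b\). Both terminals are off in \(b\), and the output is on in every state above \(b\) in which the input is on. We write \(\mathbf p\Rightarrow\mathbf q\) if such a wire exists.

A \emph{conjunction} is a tree network with input terminals \(i_1,i_2\), an output terminal \(o\), and states \(b^1,b^2\). In \(b^k\), the terminal \(i_k\) is on and the other two are off. The output is on in every state above \(b^1\wedge b^2\) in which both inputs are on.
\end{definition}

Wires compose by identifying the output of one with the input of the next, so \(\Rightarrow\) is a preorder. It is a variant, for networks, of the join-dependency relation of lattice theory \cite{FreeseJezekNation}.

\begin{proposition}\label{prop:diamond}
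Suppose a conjunction over \(D\) has input types \(\mathbf p_1,\mathbf p_2\) and output type \(\mathbf p\), where \(\mathbf p\Rightarrow\mathbf p_1\) and \(\mathbf p\Rightarrow\mathbf p_2\). Then \([S\to D]\) contains \(M_3\) for some finite coherence space \(S\).
\end{proposition}

\begin{proof}
Attach a wire from \(\mathbf p\) to \(\mathbf p_k\) at the input \(i_k\). Extend \(b^k\) to this wire by its greatest state, and extend the other state by its base. This gives a conjunction \(G\) whose three terminals have type \(\mathbf p\). Put \(b=b^1\wedge b^2\).

\emph{Cables.} With base \(b^2\), the tree \(G\) is a wire from \(i_1\) to \(o\). With base \(b^1\), it is a wire from \(i_2\) to \(o\). Call the composite of these two wires a \emph{block}, and the composite of two blocks a \emph{cable}. Both ends of a cable are off in its base and on in its greatest state.

\emph{Buffers.} A \emph{buffer} is a copy of \(G\) with entries, an exit and a state \(b'\geq b\), chosen as follows.
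\begin{itemize}
\item If some input \(i_k\) is on in \(b[o]\), take entry \(o\), exit \(i_k\), and \(b'=b^k\).
\item Otherwise take entries \(i_1,i_2\), exit \(o\), and \(b'=b[o]\).
\end{itemize}
In either case, the exit is on in every state above \(b\) in which all entries are on. In \(b'\), the exit is on and the entries are off.

\emph{The network.} Take three terminals \(r_1,r_2,r_3\) of type \(\mathbf p\). For each \(k\), take a copy \(G_k\) of \(G\) and a buffer \(B_k\). Run cables from the two terminals \(r_i\) with \(i\neq k\) to the two inputs of \(G_k\). Run a cable from the output of \(G_k\) to each entry of \(B_k\), and one from the exit of \(B_k\) to \(r_k\). Call the resulting network \(N\).

Let \(x^0\) be the state that is \(b\) on every \(G_k\) and \(B_k\), and is the base on every cable. For \(k=1,2,3\), obtain a state \(x^k\) from \(x^0\) by three changes:
\begin{itemize}
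\item give every cable incident with \(r_k\) its greatest state;
\item give \(B_k\) the state \(b'\);
\item for \(i\neq k\), give \(G_i\) the state \(b^1\) or \(b^2\), according to which of its inputs is joined to \(r_k\).
\end{itemize}
The values agree at all glued terminals. Since \(b^1\wedge b^2=b\), we have \(x^i\wedge x^j=x^0\) for \(1\leq i<j\leq3\).

Put \(a_k=x^0[r_k]\), so that \(x^0<a_k\leq x^k\). The pairwise meets of the \(a_k\) equal \(x^0\). If two of the terminals \(r_k\) are on in a state above \(x^0\), then so is the third. Hence the pairwise joins of the \(a_k\) coincide, and \(\St(N)\) has a sublattice \(M_3\).

\emph{Tameness.} Let \(g\) be the greatest element carried by both paths in \(G\) from an input to the output. Let the \emph{core} of \(N\) be the union, over all copies of \(G\) including those in cables, of the paths between terminals. Every label in the core lies above \(g\). The rest of \(N\) consists of trees, each attached to the core at one vertex. The path through a block, from its input to its output, carries exactly the elements below \(g\).

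Fix vertices \(v,w\) joined by more than one path. All paths between them share an initial segment leading to the core and a final segment leaving it, and run inside the core in between. Let \(m\) be the greatest element below \(g\) carried by both segments. Every path from \(v\) to \(w\) carries \(m\). One that passes through a whole block carries only elements below \(m\).

Every cycle of \(N\) passes through at least two cables, hence through at least four blocks. Two distinct paths from \(v\) to \(w\) have subpaths that together form a cycle. The two common endpoints of these subpaths are interior to at most two blocks, so one subpath passes through a whole block. Thus at most one path from \(v\) to \(w\) passes through no block. If it exists, its greatest carried element is \(N(v,w)\). Otherwise \(N(v,w)=m\).

So \(N\) is tame, and Proposition~\ref{prop:embedding} applies.
\end{proof}

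\section{Classification of Cartesian closed categories}\label{sec:classification}

We now show that an infinite finitely generated closed set supplies the conjunction required by Proposition~\ref{prop:diamond}.

\subsection{Tokens and their dependencies}

A \emph{piece} of \(D\) is a pair \((c,P)\), where \(c\in K(D)\) and \(P\) is a finitely generated \(c\)-closed set. A \emph{token} of \(P\) is an element \(j\in P\) with exactly one lower cover \(j_*\) in \(P\). Every \(e\in P\) is the join, in \(\dn e\), of \(c\) and the tokens below \(e\). We identify a token \(j\) with the prime interval \((j_*,j)\).

A \emph{\(P\)-wire} is a wire whose labels and base values all lie in \(P\). Two tokens are \emph{\(P\)-equivalent} if there are \(P\)-wires between them in both directions.

\begin{lemma}\label{lem:predecessor}
Let \(e\) be a mub of \(x,y\in P\). Let \(j\leq e\) be a token with \(j\not\leq x\) and \(j\not\leq y\). There are a token \(p\neq j\) below \(x\) or \(y\), and an element \(b\in[c,e]\), such that
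\[
 p_*\leq b,\qquad j_*\leq b,\qquad j\not\leq b,\qquad j\leq p\vee b
\]
in \(\dn e\). In particular, there is a \(P\)-wire from \(p\) to \(j\).
\end{lemma}

\begin{proof}
List the tokens below \(x\) or \(y\) as \(p_1,\dots,p_m\), in an order that extends \(\leq\). Put \(b_0=j_*\) and \(b_r=b_{r-1}\vee p_r\), so that \(b_m=e\). Take the first \(r\) with \(j\leq b_r\), and let \(p=p_r\) and \(b=b_{r-1}\). The element \(p_*\) is the join of \(c\) and earlier tokens, so \(p_*\leq b\). Since \(p\not\leq b\), the path labelled \(p,\ p\vee b,\ j\) has the state \((p_*,b,j_*)\). With this base it is the required wire.
\end{proof}

\begin{lemma}\label{lem:classes}
The tokens of a piece \((c,P)\) fall into finitely many \(P\)-equivalence classes.
\end{lemma}

\begin{proof}
Identify \([\mathbb O\to D]\) with the set of pairs \((u,v)\) such that \(u\leq v\). Its order is
\[
 (u,v)\leq_s(u',v')\quad\Longleftrightarrow\quad v\leq v'\ \text{ and }\ u=v\wedge u'.
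\]
A pair is compact exactly when \(v\) is. Write \(P=\gen Xc\) with \(X\) finite and \(c\in X\). Let \(B\) be the \((c,c)\)-closed set generated by the pairs \((x,x)\) for \(x\in X\), and \((p_*,p)\) for the tokens \(p\) below members of \(X\).

The elements \(v\) with \((v,v)\in B\) form a \(c\)-closed set, so they include all of \(P\). We claim that \((j_*,j)\in B\) for every token \(j\). Let \(P_0=\dn X\cap\up c\), and let \(P_{n+1}\) consist of the elements of \(\up c\) below a mub of two members of \(P_n\). These sets increase to \(P\), and the claim holds for tokens in \(P_0\).

For a token \(j\in P_{n+1}\setminus P_n\), Lemma~\ref{lem:predecessor} gives \(p\in P_n\) and \(b\). The pair \((b,p\vee b)\) is a mub of \((p_*,p)\) and \((b,b)\), and it lies above \((j_*,j)\). The claim follows by induction.

For a token \(p\), let \(B_p\) consist of the pairs \((u,v)\) with \(u,v\in P\) for which there is a tree network with the following data:
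\begin{itemize}
\item labels in \(P\), a root labelled \(v\), and finitely many input terminals of type \(p\), possibly none;
\item a state \(b\) with values in \(P\), with value \(u\) at the root and all inputs off, such that the root has value \(v\) in every state above \(b\) in which all inputs are on.
\end{itemize}
One-vertex trees show that \((c,c)\) and \((p_*,p)\) belong to \(B_p\).

The set \(B_p\) is \((c,c)\)-closed. To pass to a pair \((u',v')\) between \((c,c)\) and \((u,v)\), attach a new root with label \(v'\) and value \(u'\). If \((u,v)\) is a mub of \((u_1,v_1),(u_2,v_2)\in B_p\), then \(v\) is a mub of \(v_1,v_2\), and \(u_k=v_k\wedge u\). Join the two old roots to a new root with label \(v\) and value \(u\).

If \((j_*,j)\in B_p\), there is a \(P\)-wire from \(p\) to \(j\). Indeed, let \(i_1,\dots,i_m\) be the inputs, and put \(b_0=b\) and \(b_r=b_{r-1}[i_r]\). Take the first \(r\) for which the root is on in \(b_r\). Then \(i_r\) is off in \(b_{r-1}\), and we obtain a wire with input \(i_r\) and base \(b_{r-1}\).

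By Lemma~\ref{lem:finite-many}, there are only finitely many sets \(B\cap B_p\). If \(B\cap B_p=B\cap B_j\), then \((j_*,j)\in B_p\) and \((p_*,p)\in B_j\). So \(p\) and \(j\) are \(P\)-equivalent.
\end{proof}

\begin{lemma}\label{lem:conjunction}
Let \(j,j'\) be \(P\)-equivalent tokens with \(j\not\leq j'\). There are a token \(t\) of \(P\) with \(t\Rightarrow j\), and a conjunction with input types \(j,t\) and output type \(j\).
\end{lemma}

\begin{proof}
Compose \(P\)-wires from \(j\) to \(j'\) and back, and call the result \(W\). Let \(g\) be the greatest element carried from its input to its output. Then \(c\leq g\leq j\) and \(g\leq j'\), so \(g\leq j_*\). Compose two copies of \(W\) to obtain a wire with input \(i\), output \(o\) and base \(b\).

For \(u\in\{j_*,j\}\), take the spread of \(u\) from \(i\) on the first copy, and the spread of \(j_*\) from \(o\) on the second. Both have value \(g\) at the common vertex, so together they form a state \(z^u\) with values in \(P\). Put \(z=z^{j_*}\). Then \(z\leq b\) and \(z[i]\leq z^j\). Hence \(o\) is off in \(z[i]\), whereas it is on in \(b[i]\).

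Follow a maximal chain of states from \(z\) to \(b\). It contains a covering pair \(x<x'\) such that \(o\) is off in \(x[i]\) and on in \(x'[i]\). Choose a vertex \(v\) with \(x_v<x'_v\), and a minimal \(t\in[c,x'_v]\) with \(t\not\leq x_v\). Then \(t\) is a token, and \(t_*=t\wedge x_v\).

Attach to \(v\) a new leaf \(i'\) labelled \(t\). Every state extends uniquely to this leaf. It is off in \(x\) and on in \(x'\). Since \(x'\) covers \(x\), we have \(x[i']=x'\).

Put \(b^1=x[i]\) and \(b^2=x'\). A state above \(x\) with both \(i\) and \(i'\) on lies above \(x'[i]\), so it has \(o\) on. Since \(o\) is off in \(b^1\), so is \(i'\). Since \(b^2\leq b\), both \(i\) and \(o\) are off in \(b^2\). Thus we have a conjunction. With base \(b^1\), the same tree is a wire from \(t\) to \(j\).
\end{proof}

A piece \((c',P')\) is a \emph{subpiece} of \((c,P)\) if \(P'\subseteq P\). This implies \(c\leq c'\).

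\begin{lemma}\label{lem:parent}
For every token \(j'\) of a subpiece \((c',P')\) of \((c,P)\), there is a token \(j\) of \(P\) such that \(j\not\leq c'\), the element \(j'\) is a mub of \(j\) and \(c'\), and \(j\Rightarrow j'\Rightarrow j\).
\end{lemma}

\begin{proof}
Take a minimal \(j\in[c,j']\) with \(j\not\leq j'_*\). It is a token of \(P\), with \(j_*=j\wedge j'_*\). The join of \(j\) and \(c'\) in \(\dn j'\) belongs to \(P'\) and is not below \(j'_*\), so it equals \(j'\). The edge labelled \(j,j'\), with base \((j_*,j'_*)\), is a wire in both directions.
\end{proof}

We call such a \(j\) a \emph{parent} of \(j'\). By property M, a token is the parent of only finitely many tokens of \(P'\).

\subsection{Infinite closure produces the test lattice}

\begin{theorem}\label{thm:infinite}
If \(\gen X\bot\) is infinite for some finite \(X\subseteq K(D)\), then \([S\to D]\) contains \(M_3\) for some finite coherence space \(S\).
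\end{theorem}

\begin{proof}
Suppose that no such function space contains \(M_3\). All pieces below are subpieces of \((\bot,\gen X\bot)\). By a \emph{class} we mean an equivalence class of the preorder \(\Rightarrow\), defined by arbitrary wires, that contains a token of \(\gen X\bot\).

By Lemmas~\ref{lem:classes} and~\ref{lem:parent}, there are finitely many classes, and every token of every piece lies in one of them. Call a class \emph{small in \(P\)} if it contains only finitely many tokens of \(P\). By Lemma~\ref{lem:parent} and property M, a class that is small in a piece is small in all its subpieces.

A token \(q\) of \(P\) is \emph{prime} if, whenever \(q\) lies below a mub of \(x,y\in P\), it lies below \(x\) or below \(y\).

\emph{Step 1: every infinite piece \((c,P)\) has a prime token whose class is small in \(P\).}

Among the classes containing tokens of \(P\), choose a minimal one \(\Omega\). Thus, if \(t\) is a token of \(P\) and \(t\Rightarrow j\in\Omega\), then \(t\in\Omega\).

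Suppose two distinct tokens \(j,j'\) of \(P\) in \(\Omega\) are \(P\)-equivalent. We may assume \(j\not\leq j'\). Lemma~\ref{lem:conjunction} gives a conjunction with input types \(j,t\) and output type \(j\), where \(t\Rightarrow j\). Minimality of \(\Omega\) gives \(j\Rightarrow t\). Proposition~\ref{prop:diamond} then produces \(M_3\), contrary to our assumption.

Hence, by Lemma~\ref{lem:classes}, \(\Omega\) contains only finitely many tokens of \(P\), and \(P\)-wires partially order them. Let \(q\) be minimal in this order. If \(q\) were not prime, Lemma~\ref{lem:predecessor} would give a \(P\)-wire to \(q\) from a token \(p\neq q\). That token would lie in \(\Omega\), contradicting the choice of \(q\).

\emph{Step 2: an extremal choice.}

Choose an infinite piece \((c,P)\) in which as many classes as possible are small. Its infinite subpieces then have exactly the same small classes. Let \(Y\) be the finite set of tokens of \(P\) whose classes are small in \(P\).

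Among the infinite subpieces, choose \((c',P')\) with \(|Y\cap\dn c'|\) as large as possible. By Lemma~\ref{lem:finite-many}, we may also assume that every proper \(c'\)-closed subset of \(P'\) is finite.

Step~1 gives a prime token \(q\) of \(P'\) whose class is small in \(P'\), and hence in \(P\). A parent \(y\) of \(q\) belongs to \(Y\) and satisfies \(y\leq q\) and \(y\not\leq c'\). Since \(c'\leq q\),
\begin{equation}\label{eq:increase}
 |Y\cap\dn q|>|Y\cap\dn c'|.
\end{equation}

\emph{Step 3: localization at \(q\).}

Because \(q\) is prime, \(C=P'\setminus\up q\) is a proper \(c'\)-closed subset of \(P'\). It is therefore finite, and \(P'\cap\up q\) is an infinite \(q\)-closed set. We show that the latter is finitely generated.

Let \(X'\) be a finite generating set of \(P'\). Let \(X''\) consist of all mubs of \(q\) with a member of \(C\cup X'\). This set is finite by property M. Put \(R=\gen{X''}q\), so that \(R\subseteq P'\cap\up q\).

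The set \(C\cup R\) contains \(X'\) and is a lower set in \(\up c'\). Each of \(C\) and \(R\) is closed under mubs. If \(z\) is a mub of \(x\in C\) and \(r\in R\), then the join \(x\vee q\) in \(\dn z\) belongs to \(X''\). Moreover, \(z\) is a mub of this join and \(r\), so \(z\in R\). Thus \(C\cup R\) is \(c'\)-closed and equals \(P'\).

It follows that \((q,R)\) is an infinite subpiece of \((c,P)\). By \eqref{eq:increase}, this contradicts the choice of \(c'\).
\end{proof}

\subsection{The largest Cartesian closed category}

\begin{theorem}\label{thm:main}
For an \(\omega\)-algebraic meet-cpo \(D\), the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(D\) belongs to a Cartesian closed full subcategory of the category of \(\omega\)-algebraic meet-cpos and stable maps;
\item the identity of \(D\) is a \(\leq_s\)-directed supremum of stable maps finitely separated from the identity;
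\item \(D\) is stable bifinite.
\end{enumerate}
Consequently, \(\SB\) is the largest Cartesian closed full subcategory of the category of \(\omega\)-algebraic meet-cpos and stable maps.
\end{theorem}

\begin{proof}
The equivalence of (ii) and (iii) was shown at the start of Section~\ref{sec:separation}. Condition (iii) implies (i) because \(\SB\) is Cartesian closed.

Assume (i), and suppose \(D\) has more than one point, the other case being trivial. By Lemma~\ref{lem:admissible}, \(D\) lies in an admissible class. Suppose \(\gen X\bot\) is infinite for some finite \(X\subseteq K(D)\). By Theorem~\ref{thm:infinite}, some \([S\to D]\) contains \(M_3\). This space belongs to the class by Lemma~\ref{lem:coherence}. Theorem~\ref{thm:test} then shows that \(\gen X\bot\) is finite, a contradiction. Proposition~\ref{prop:reduction} now gives (iii).
\end{proof}

\begin{remark}
The proof uses function spaces of several orders over \(D\). It does not decide the finer question, suggested by the programme of \cite{ZhangJiang}, whether properties M and I of the single space \([D\to D]\) already force \(D\) to be stable bifinite.
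\end{remark}

\end{document}
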